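\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4}
\usepackage{amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\LH}{\mathcal{LH}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cok}{\operatorname{coker}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rank}{\operatorname{rank}}
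\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\rec}{\underline{\mathrm{rec}}}
\newcommand{\hot}{\widehat{\underline{\otimes}}\,\widehat{\Z}}

\title[Unconditional integral class field theory]{Unconditional integral class field theory for proper varieties over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a $p$-adic field and $\X$ a regular, proper, flat scheme of dimension $d$ over its ring of integers, with geometrically connected generic fiber. Geisser and Morin constructed an isomorphism of locally compact groups $H^{2d-1}_{ar}(\X_K,\Z(d))\simeq\pi_1^{ab}(\X_K)_W$, assuming that the reduction is strictly semi-stable and that a consequence of Parshin's conjecture holds for the special fiber. We remove both hypotheses. Passing to the limit over all models, we then extend the isomorphism to every proper variety over $K$. The variety may be singular, and no regular model is required.
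\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$, with ring of integers $\O_K$ and residue field $\kappa$. By a \emph{proper variety} we mean a proper, reduced, geometrically connected $K$-scheme $X$. Local class field theory at the closed points of $X$ defines a reciprocity map
$$\rho:SK_1(X)\to\pi_1^{ab}(X).$$
This map is far from bijective, even for smooth $X$. For curves, S.~Saito \cite{Saito} proved that its kernel is divisible and that its image need not be dense. Yoshida \cite{Yoshida} determined the structure of the geometric part of $\pi_1^{ab}(X)$ for smooth $X$ of any dimension. Sato \cite{Sato} found a surface for which the kernel is not divisible, and Jannsen--Saito \cite{JS} and Forr\'e \cite{Forre} described the kernel away from $p$. A recent account is given in \cite{Luders}.

Geisser and Morin \cite{GM} obtained an isomorphism by modifying both sides. Given a regular model $\X$ of $X$ of dimension $d$, with special fiber $\X_s$, they replace the source by the group $H^{2d-1}_{ar}(\X_K,\Z(d))$ of \cite{GMdual}. They replace the target by the locally compact group
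$$\pi_1^{ab}(\X_K)_W=\pi_1^{ab}(\X_K)\times_{\pi_1^{ab}(\X_s)}\Pi_1^{ab}(\X_s)_W,$$
where $\Pi_1^{ab}(\X_s)_W$ is the Weil version of the abelian enlarged fundamental group. Their main theorem \cite[Thm.\ 3.8]{GM} identifies these two groups under two hypotheses:
\begin{itemize}
\item[(a)] $\X$ has good or strictly semi-stable reduction;
\item[(b)] $R\Gamma_W(\X_s,\Z^c(0))$ is a perfect complex of abelian groups.
\end{itemize}
Hypothesis (b) holds if $X$ is a curve, and in general it would follow from Parshin's conjecture. Our first result is that neither hypothesis is needed. The definition of the source in \cite{GM} presupposes that the complex in (b) is bounded; we dispense with this by truncating it (Definition \ref{defar}).

\begin{thm}[Thm.\ \ref{regular}]\label{intro1}
Let $\X$ be a regular, proper, flat $\O_K$-scheme of dimension $d$ with geometrically connected generic fiber. There is a unique isomorphism of locally compact groups
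$$\rec:H^{2d-1}_{ar}(\X_K,\Z(d))\xrightarrow{\ \sim\ }\pi_1^{ab}(\X_K)_W$$
compatible with the duality isomorphism $H^{2d-1}_{et}(\X_K,\widehat\Z(d))\simeq\pi_1^{ab}(\X_K)$. It is functorial in $\X$.
\end{thm}

Singular varieties have no regular models, and smooth ones are not known to have them in general. However, in homological notation both sides make sense for any proper flat model $\X$ that is integrally closed in $X$. We denote them by $H_1^{ar}(X/\X)$ and $\pi_1^{ab}(X/\X)_W$.

\begin{thm}[Thm.\ \ref{general}]\label{intro2}
Let $X$ be any proper variety over $K$. As $\X$ varies, the pro-objects $\{H_1^{ar}(X/\X)\}$ and $\{\pi_1^{ab}(X/\X)_W\}$ are isomorphic to constant ones. Their limits are locally compact groups, and there is a functorial isomorphism
$$\rec:H_1^{ar}(X)\xrightarrow{\ \sim\ }\pi_1^{ab}(X)_W.$$
If $X$ has a regular model, this is the isomorphism of Theorem \ref{intro1}.
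\end{thm}

In particular, the groups in Theorem \ref{intro1} do not depend on the regular model. The kernels of the maps to $K^\times\simeq W_K^{ab}$ are discrete:

\begin{cor}[Cor.\ \ref{geo}]
For every proper variety $X$, the map $\rec$ restricts to an isomorphism $H_1^{ar}(X)^0\simeq\pi_1^{ab}(X)_W^{geo}$ of finitely generated abelian groups. Their rank is $\rank H_1^W(\X_s,\Z)-1$ for any regular or sufficiently large model $\X$.
\end{cor}

We do not use the Pontryagin duality theorem of \cite{GMdual}. Instead, we compare the localization sequence of a model with its profinite completion. This requires two results.

The first, proved in Section \ref{closed}, is that $H_1^W(Y,\Z)\simeq\Pi_1^{ab}(Y)_W$ for every connected proper scheme $Y$ over $\kappa$. For Weil--Suslin homology, Geisser and Schmidt \cite{GS} proved the analogous statement up to a divisible kernel, assuming resolution of singularities. To exclude such a kernel we need the case of Parshin's conjecture which says that $CH_0(Y,1)$ is torsion for $Y$ smooth and projective. We prove this by an $L^2$-estimate on the curves of a linear system over a large finite field. The estimate is modeled on Garland's method for the vanishing of real cohomology \cite{Garland}.

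The second, proved in Section \ref{model}, is a finiteness theorem for the \'etale homology of the model. Its starting point is the semi-stable case \cite[Prop.\ 3.12]{GM}. We pass to regular models by alterations and purity, and to arbitrary models by flattening and a gluing argument. Section \ref{cft} contains the proofs of the theorems, and Section \ref{classical} returns to the map $\rho$.

We do not prove hypothesis (b) itself. It involves the groups $CH_0(Y,i)$ for $i\geq2$, which our method does not reach. Thus the duality of \cite{GMdual} in all degrees remains conditional.

\section{Review of arithmetic cohomology with Tate twist $d$}

Let $W\simeq\Z$ be the Weil group of $\kappa$. Schemes over $\O_K$ are separated and of finite type. We write $\Z^c=\Z^c(0)$ for Bloch's complex of zero-cycles relative to $\O_K$, viewed on the \'etale site. On a connected, regular, flat scheme of dimension $d$ it equals $\Z(d)[2d]$.

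By \cite[Cor.\ 7.2]{Geisser}, we have $Ri^!\Z^c\simeq\Z^c$ for closed immersions $i$, and there is a push-forward for proper maps. Hence there are localization sequences, compatible with push-forward. (The Beilinson--Lichtenbaum conjecture assumed in \cite{Geisser} is now a theorem.) If $g$ is finite and flat of degree $n$, pull-back of cycles gives a map $g^*$ with $g_*g^*=n$. We put
$$R\Gamma_W(\Y,\Z^c)=R\Gamma\bigl(W,R\Gamma_{et}(\Y\otimes_{\O_K}\O_{K^{un}},\Z^c)\bigr).$$
With finite coefficients this is \'etale cohomology.

\subsection{Duality}
For a $\kappa$-scheme $Y$, let $H_i^W(Y,A)=H^{1-i}R\Gamma_W(Y,\Z^c\otimes A)$ and $H_i^W(Y)=H_i^W(Y,\Z)$. \'Etale descent for $\bar Y=Y\otimes\bar\kappa$ \cite[Thm.\ 3.1]{Geisser} gives exact sequences
\begin{equation}\label{hs}
0\to CH_0(\bar Y,i)_W\to H_i^W(Y)\to CH_0(\bar Y,i-1)^W\to0 .
\end{equation}
If $Y$ is proper, then $H_0^W(Y)\simeq\Z^{\pi_0(Y)}$ by \cite[Prop.\ 4.3]{GeisserAr}. Moreover, cup product and the degree map give perfect pairings of finite groups \cite[\S5]{Geisser}
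\begin{equation}\label{dualfinite}
H^i_{et}(Y,\Z/m)\times H_i^W(Y,\Z/m)\to\Z/m .
\end{equation}
We set $\widehat H_i^W(Y)=\varprojlim_mH_i^W(Y,\Z/m)$.

For a flat $\O_K$-scheme $\Y$, for instance a $K$-scheme, we set
$$\widehat H_i(\Y)=\varprojlim_mH^{-i}_{et}(\Y,\Z^c/m).$$
The groups in this limit are finite, so localization sequences stay exact in the limit. Let $\X$ be proper and flat with generic fiber $X$. By the duality theorems of \cite[\S\S5--7]{Geisser}, all of which are given by cup product and trace, the localization sequence
\begin{equation}\label{loc}
\widehat H_2^W(\X_s)\to\widehat H_1(\X)\to\widehat H_1(X)\to\widehat H_1^W(\X_s)\to\widehat H_0(\X)
\end{equation}
is Pontryagin dual to the sequence of \'etale cohomology groups with coefficients in $\Q/\Z$
$$H^2(\X)\leftarrow H^2_{\X_s}(\X)\leftarrow H^1(X)\leftarrow H^1(\X)\leftarrow H^1_{\X_s}(\X).$$
Here $H^i(\X)=H^i(\X_s)$ by proper base change. In particular, the third map in \eqref{loc} is the specialization map $\pi_1^{ab}(X)\to\pi_1^{ab}(\X_s)$. We abbreviate
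$$J(\X)=\widehat H_1(\X).$$
For a finite extension $M/K$ we have $J(\Spec\O_M)=\O_M^\times$, and push-forward between such groups is the norm. We denote the push-forward to the base by $\Nm:J(\X)\to\O_K^\times$, and its kernel by $J(\X)^0$.

\subsection{Models}
A \emph{model} of a reduced proper $K$-scheme $X$ is a proper flat $\O_K$-scheme $\X$ with generic fiber $X$. We call it \emph{saturated} if it is integrally closed in $X$. Models exist by Nagata's compactification theorem, and they form a cofiltered system. The saturated ones are cofinal, because $\O_K$ is excellent. Regular models are saturated.

Let $\X$ be saturated, and let $j:X\to\X$ and $i:\X_s\to\X$ be the inclusions. Idempotents extend from the generic fiber on every \'etale $\X$-scheme, so $j_*\Q/\Z=\Q/\Z$. Therefore $H^1_{\X_s}(\X,\Q/\Z)=0$, and
\begin{equation}\label{sat}
\widehat H_0(\X)=0,\qquad H^2_{\X_s}(\X,\Q/\Z)=H^0(\X_s,i^*R^1j_*\Q/\Z).
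\end{equation}

Let $\mathrm{LCA}$ be the category of locally compact abelian groups, and $\LH$ the left heart of $\mathbf D^b(\mathrm{LCA})$. This is an abelian category containing $\mathrm{LCA}$ as a full subcategory, and strict short exact sequences are exact in it. We use the exact functor $(-)\hot:\mathbf D^b(\mathrm{Ab})\to\mathbf D^b(\mathrm{LCA})$ of \cite[\S2.3]{GMdual} and the natural map $C\to C\hot$. If the groups $H^i(C\otimes^L\Z/m)$ are finite, then $H^i(C\hot)$ is their limit, with the profinite topology.

\begin{defn}\label{defar}
Fix $a\ll0$ and put $C(\Y)=\tau^{>a}R\Gamma_W(\Y,\Z^c)$. For a saturated model $\X$ of $X$ we define
$$H_1^{ar}(X/\X)=H^{-1}\bigl(\operatorname{cofib}(C(\X_s)\to C(\X)\hot)\bigr)\in\LH .$$
If $\X$ is regular and connected of dimension $d$, we also write $H^{2d-1}_{ar}(\X_K,\Z(d))$ for this object.
\end{defn}

The result does not depend on $a$, and it agrees with \cite[Def.\ 2.1]{GM} whenever that definition applies. Push-forward makes it covariant in $\X$, as in \cite[Rem.\ 2.6]{GM}. The map in the definition factors through $C(\X_s)\hot$. By \eqref{loc} and \eqref{sat}, we therefore have a natural commutative diagram in $\LH$ with exact rows
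\begin{equation}\label{diagram}
\begin{CD}
H_2^W(\X_s)@>>>J(\X)@>>>H_1^{ar}(X/\X)@>>>H_1^W(\X_s)@>>>0\\
@VVV@|@VVV@VVV\\
\widehat H_2^W(\X_s)@>>>J(\X)@>>>\pi_1^{ab}(X)@>>>\pi_1^{ab}(\X_s)@>>>0.
\end{CD}
\end{equation}
The groups $H_i^W(\X_s)$ are discrete, and the lower row consists of profinite groups.

\section{Homology of the closed fiber}\label{closed}

\subsection{Counting curves on a surface}
Let $S$ be a smooth connected projective surface over $k=\overline\F_p$, and $L$ an ample line bundle on $S$ such that
\begin{equation}\label{ample}
H^0(S,L)\to H^0(Z,L|_Z)\ \text{ is onto for all subschemes $Z$ of length}\leq6 .
\end{equation}
Put $N=\dim|L|$ and $D=L^2$. Fix a finite field $\F_{q_0}$ over which $S$ and $L$ are defined, and let $q$ run through the powers of $q_0$. The symbols $O$ and $o$ refer to $q\to\infty$. They are uniform in all points, curves and functions that occur.

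Let $\A$ be the set of smooth members of $|L|$ defined over $\F_q$. These are connected, and each has $q+o(q)$ rational points. For $T\subset S(\F_q)$, let $\A_T$ be the set of $A\in\A$ containing $T$. We say that $B\in\A$ \emph{splits on} a smooth curve $C$ if it meets $C$ transversally and all points of intersection are $\F_q$-rational.

\begin{lem}\label{count}
1) If $|T|\leq3$, then $|\A_T|=(1+o(1))q^{N-|T|}$.

2) Let $|T|\leq2$, and let $C,C'$ be distinct smooth irreducible curves on $S$, defined over $\F_q$, with $L\cdot C\leq D$ and $L\cdot C'\leq D$. Put $e=L\cdot C-|T\cap C|$ and $e'=L\cdot C'-|T\cap C'|$. The number of $B\in\A_T$ that split on $C$ is $(1/e!+o(1))q^{N-|T|}$. The number that split on both $C$ and $C'$ is $(1/(e!\,e'!)+o(1))q^{N-|T|}$.
\end{lem}

\begin{proof}
By \eqref{ample}, the members of $|L|$ through $T$ form a projective space $P$ of dimension $N-|T|$. Being singular at a given point $y$ imposes three conditions on $P$ if $y\notin T$, and two if $y\in T$. So the singular members form a proper closed subset of $P$. It is defined by equations of bounded degree, and 1) follows.

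For 2) we use the usual monodromy argument, cf.\ \cite{BH}, working over $k$. Let $P^\circ\subset P$ be the set of members not containing $C$. Its complement has codimension at least $2$. For $B\in P^\circ$, let $R_C(B)=B|_C-(T\cap C)$, an effective divisor of degree $e$ on $C$. If $E$ is an effective divisor of degree $\leq4$ on $C$, then by \eqref{ample} the inequality $R_C(B)\geq E$ amounts to $\deg E$ independent linear conditions on $P$. Hence the three varieties
$$\{(B,y):R_C(B)\geq y\},\quad\{(B,y,y'):R_C(B)\geq y+y'\},\quad\{(B,y):R_C(B)\geq2y\}$$
are nonempty open subsets of projective bundles over $C$, $C^2$ and $C$. In particular, they are smooth and irreducible.

The first is a finite flat cover of $P^\circ$ of degree $e$. The third shows that it is \'etale outside an irreducible hypersurface $\Delta_C$, and the second that its monodromy group is doubly transitive. The loci where $R_C(B)$ has a triple point or two double points have codimension at least $2$. So $R_C(B)$ has one double point and is otherwise reduced, for $B$ general in $\Delta_C$. Over the strict henselization at such a point, the cover is the disjoint union of $e-2$ sections and a regular connected scheme of degree $2$. The monodromy group thus contains a transposition, and is the symmetric group $\mathfrak S_e$. The same holds for $C'$.

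Next, $\Delta_C\neq\Delta_{C'}$. Indeed, fix $y\in C\setminus(C'\cup T)$ and let $P'\subset P$ be the subspace defined by $R_C(B)\geq2y$. For each $y'\in C'$, the inequality $R_{C'}(B)\geq2y'$ imposes two conditions on $P'$, by \eqref{ample}. So a general member of $P'$ lies in $\Delta_C$ but not in $\Delta_{C'}$. It follows that the intersection of the Galois closures of the two covers is unramified in codimension one over $P$. It is trivial by purity, since $P$ is simply connected. The joint monodromy group is therefore $\mathfrak S_e\times\mathfrak S_{e'}$.

Consider the variety of smooth $B\in P$ transversal to $C$ and $C'$, together with orderings of $R_C(B)$ and $R_{C'}(B)$. It is defined over $\F_q$, and we have shown that it is geometrically irreducible of dimension $N-|T|$. It varies in a bounded family, so it has $(1+O(q^{-1/2}))q^{N-|T|}$ rational points by the Lang--Weil estimate \cite{LW}. Each $B$ that splits on both curves gives $e!\,e'!$ of these points, and there are no others. The case of one curve is identical.
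\end{proof}

For $A,B\in\A$, write $A\sim B$ if $B$ splits on $A$. This relation is symmetric, and sums over $A\sim B$ run over ordered pairs. Put $\delta_t=1/(D-t)!$, and let $\|\cdot\|$ denote the Euclidean norm. The next lemma is an instance of the codegree criterion for quasi-randomness \cite{CGW}.

\begin{lem}\label{mix}
1) Let $|T|=t\in\{1,2\}$, and let $a,b$ be real functions on $\A_T$. Then
$$\sum_{A\sim B\text{ in }\A_T}a(A)b(B)=\delta_t\Bigl(\sum_Aa(A)\Bigr)\Bigl(\sum_Bb(B)\Bigr)+o(q^{N-t})\|a\|\|b\|.$$

2) Let $x\in S(\F_q)$, and let $a$ be a real function on $\A_x$ with sum zero. Then
$$\sum_{y\in S(\F_q),\,y\neq x}\Bigl(\sum_{A\in\A_{x,y}}a(A)\Bigr)^2=o(q^{N-1})\|a\|^2 .$$
\end{lem}

\begin{proof}
The operator norm of a symmetric matrix is at most the largest sum of absolute values in a row.

1) Let $n=|\A_T|$, and let $M$ be the symmetric matrix with entries $1_{A\sim B}-\delta_t$. By Lemma \ref{count}, each $A\in\A_T$ has $(\delta_t+o(1))n$ neighbors in $\A_T$, and two distinct elements have $(\delta_t^2+o(1))n$ common neighbors. So the entries of $M^2$ are $o(n)$ off the diagonal and $O(n)$ on it. Hence $M$ has norm $o(n)$.

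2) Let $M$ be the matrix with entries $1_{y\in A}-q^{-1}$, for $y\neq x$ and $A\in\A_x$. The left side equals $\|Ma\|^2$. For $y\neq y'$, the entry of $MM^t$ at $(y,y')$ is
$$|\A_{x,y,y'}|-q^{-1}\bigl(|\A_{x,y}|+|\A_{x,y'}|\bigr)+q^{-2}|\A_x|=o(q^{N-3}),$$
and the diagonal entries are $O(q^{N-2})$. There are $O(q^2)$ rows, so $MM^t$ has norm $o(q^{N-1})$.
\end{proof}

If $\phi$ is a function on points, we extend it additively to finite sets and to zero-cycles.

\begin{prop}\label{glue}
Let $q$ be sufficiently large. Suppose given functions $\phi_A:A(\F_q)\to\R$, for $A\in\A$, such that $\phi_A(A\cap B)=\phi_B(A\cap B)$ whenever $A\sim B$. Then there is a function $\psi:S(\F_q)\to\R$ whose restriction to each $A(\F_q)$ is $\phi_A$.
\end{prop}

\begin{proof}
Let $\psi(x)$ be the mean of $\phi_A(x)$ over $A\in\A_x$, and put $u_A(x)=\phi_A(x)-\psi(x)$. Then
$$\sum_{A\in\A_x}u_A(x)=0,\qquad u_A(A\cap B)=u_B(A\cap B)\ \text{ for }A\sim B .$$
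Put $\|u\|^2=\sum_A\sum_{x\in A(\F_q)}u_A(x)^2$. We estimate both sides of the identity
\begin{equation}\label{garland}
\sum_{A\sim B}u_A(A\cap B)^2=\sum_{A\sim B}u_A(A\cap B)\,u_B(A\cap B).
\end{equation}

For fixed $A$, Lemma \ref{count} gives
\begin{multline*}
\sum_{B:\,B\sim A}u_A(A\cap B)^2=\sum_x(\delta_1+o(1))q^{N-1}u_A(x)^2\\
+\sum_{x\neq y}(\delta_2+o(1))q^{N-2}u_A(x)u_A(y),
\end{multline*}
with $x,y\in A(\F_q)$. We have $\sum_{x\neq y}u_A(x)u_A(y)\geq-\|u_A\|^2$, and $\sum_{x,y}|u_A(x)u_A(y)|=O(q)\|u_A\|^2$ by Cauchy--Schwarz. So the left side of \eqref{garland} is at least $(\delta_1-o(1))q^{N-1}\|u\|^2$.

The right side of \eqref{garland} equals
$$\sum_{x,y\in S(\F_q)}\ \sum_{A\sim B\text{ in }\A_{x,y}}u_A(x)u_B(y).$$
By Lemma \ref{mix} 1), the terms with $x=y$ contribute $o(q^{N-1})\|u\|^2$. For $x\neq y$ put $v(x,y)=\sum_{A\in\A_{x,y}}u_A(x)$. By the same lemma, the remaining terms contribute
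$$\delta_2\sum_{x\neq y}v(x,y)v(y,x)+o(q^{N-2})\sum_{x\neq y}\sum_{A\in\A_{x,y}}u_A(x)^2 .$$
The first sum is bounded by $\sum_{x\neq y}v(x,y)^2$, which is $o(q^{N-1})\|u\|^2$ by Lemma \ref{mix} 2). The double sum is $O(q)\|u\|^2$. Hence the right side of \eqref{garland} is $o(q^{N-1})\|u\|^2$, and $u=0$ for large $q$.
\end{proof}

\begin{lem}\label{constant}
Let $q$ be sufficiently large, and let $C,C'$ be distinct smooth irreducible curves over $\F_q$ with $C+C'\in|L|$. Let $\Omega$ be the set of rational points lying on exactly one of them. Let $\B$ be the set of $B\in\A$ that split on both curves and miss $C\cap C'$. If $\theta:\Omega\to\R$ is such that $\theta(B\cap\Omega)$ is independent of $B\in\B$, then $\theta$ is constant on $\Omega\cap C$.
\end{lem}

\begin{proof}
Every $B\in\B$ has $L\cdot C$ points on $\Omega\cap C$ and $L\cdot C'$ points on $\Omega\cap C'$. Subtracting constants, we may thus assume that $\theta$ has sum zero on each of these two sets. Let $c$ be the common value of $\theta(B\cap\Omega)$, and $\mu=\max|\theta|$.

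For $T\subset\Omega$ with $|T|\leq2$, the cardinality of $\B_T=\B\cap\A_T$ is given by the last formula of Lemma \ref{count}. Indeed, only $O(q^{N-|T|-1})$ elements of $\A_T$ meet $C\cap C'$. Summing over $B\in\B_x$ gives
$$|\B_x|\,(c-\theta(x))=\sum_{y\in\Omega,\,y\neq x}|\B_{x,y}|\,\theta(y).$$
Here $|\B_{x,y}|=(\gamma+o(1))q^{N-2}$, where $\gamma$ depends only on the curves on which $x$ and $y$ lie. By our normalization, the right side is therefore $o(q^{N-1})\mu$. Since $|\B_x|$ is at least a fixed positive multiple of $q^{N-1}$, we get $\theta(x)=c+o(1)\mu$ for all $x\in\Omega$. Averaging gives $c=o(1)\mu$. Thus $\mu=o(1)\mu$, and $\mu=0$.
\end{proof}

\subsection{The group $CH_0(Y,1)$}

\begin{thm}\label{torsion}
If $Y$ is smooth and projective over $k=\overline\F_p$, then $CH_0(Y,1)$ is a torsion group.
\end{thm}

\begin{proof}
By the niveau spectral sequence \cite[Prop.\ 2.1]{Geisser}, $CH_0(Y,1)$ is the homology of the complex
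$$\bigoplus_{y\in Y_{(2)}}K_2(k(y))\xrightarrow{\ \partial\ }\bigoplus_{y\in Y_{(1)}}k(y)^\times\xrightarrow{\ \dv\ }\bigoplus_{y\in Y_{(0)}}\Z ,$$
which is covariant for proper maps. We may assume that $Y$ is connected. Let $\alpha=\sum_j(C_j,f_j)$ be a cycle, with distinct curves $C_j$.

We first reduce to the case that $Y$ is a surface and the $C_j$ are smooth. Write $\sum_j\dv f_j=\sum n_z\,z$, with $n_z\neq0$, on the disjoint union of the normalizations of the $C_j$. For each $y\in Y$ lying below some $z$, take a projective line $\ell_y$, and glue the points $z$ above $y$ to distinct points of $\ell_y$. We obtain a projective nodal curve $E$ with smooth components, and a map $E\to Y$ contracting each $\ell_y$ to $y$. Since $\sum_{z\mapsto y}n_z=0$, there is a function on $\ell_y$ with divisor $-\sum_{z\mapsto y}n_z\,z$. These functions and the $f_j$ form a cycle on $E$ whose push-forward is $\alpha$.

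Embed $E$ in $Y\times\PP^n$ over $Y$, with $n\geq3$. The curve $E$ is smooth outside finitely many points, where its embedding dimension is $2$. By \cite[Thm.\ 7]{AK}, such a curve in a smooth projective variety of dimension at least $3$ lies on a smooth ample hypersurface. Repeating this, we find a smooth connected projective surface containing $E$, and we may replace $Y$ by it.

So let $Y=S$ be a surface, let the $C_j$ be smooth, and let $\Sigma$ be the union of the supports of the divisors $\dv f_j$. Let $\lambda:\bigoplus_Ck(C)^\times\to\R$ be a homomorphism with $\lambda\circ\partial=0$. It suffices to prove that $\lambda(\alpha)=0$.

Let $C$ be a smooth irreducible curve on $S$. Since $k^\times$ is torsion, $\lambda|_{k(C)^\times}$ factors through the group of principal divisors. As $\R$ is divisible, there is a function $\phi_C:C(k)\to\R$ with
$$\lambda(C,f)=\phi_C(\dv f),$$
and we are free to add a constant to it. For two distinct such curves, with intersection cycle $[C\cap C']$, put
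$$w(C,C')=\phi_C([C\cap C'])-\phi_{C'}([C\cap C']).$$
Extend $w$ bilinearly to pairs of divisors whose components are smooth and which have no component in common. If $\dv f$ and $\dv g$ form such a pair, the formula for the tame symbol gives
\begin{equation}\label{tame}
w(\dv f,\dv g)=\pm\lambda(\partial\{f,g\})=0 .
\end{equation}

Let $L$ be a power of a very ample bundle, so high that \eqref{ample} holds and all $L(-C_j)$ are very ample. Choose smooth irreducible curves $C_j'\in|L(-C_j)|$, different from $C_j$ and disjoint from $\Sigma$. Fix a smooth $A_0\in|L|$. For every other smooth $A\in|L|$, normalize $\phi_A$ by $w(A,A_0)=0$, which is possible as $D>0$.

Let $A,A',B$ be distinct smooth members different from $A_0$. Applying \eqref{tame} to $A-A'$ and $B-A_0$, we see that $w(A,B)=w(A',B)$. Denote this number by $c(B)$. Antisymmetry of $w$ gives $c(A)=-c(B)$ for all $A\neq B$, so $c=0$. Hence
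\begin{equation}\label{wzero}
w(A,B)=0\quad\text{for all distinct smooth }A,B\in|L| .
\end{equation}
Now let $B,B'\in|L|$ be smooth, and apply \eqref{tame} to $C_j+C_j'-A$ and $B-B'$, for a third smooth member $A$. By \eqref{wzero}, it follows that $w(C_j+C_j',B)$ is independent of $B$.

Choose $\F_{q_0}$ so that $S$, $L$, the curves $C_j,C_j'$ and the points of $\Sigma$ are defined over it, and let $q$ be large. By \eqref{wzero} and Proposition \ref{glue}, there is a function $\psi$ on $S(\F_q)$ with $\phi_A=\psi$ on $A(\F_q)$ for all $A\in\A$. Apply Lemma \ref{constant} to $C_j$ and $C_j'$, with $\theta=\phi_{C_j}-\psi$ on $\Omega\cap C_j$ and $\theta=\phi_{C_j'}-\psi$ on $\Omega\cap C_j'$. Its hypothesis holds because $\theta(B\cap\Omega)=w(C_j+C_j',B)$ for $B\in\B$. We conclude that $\phi_{C_j}-\psi$ is constant on $\Sigma\cap C_j$. Since $\dv f_j$ has degree zero,
$$\lambda(\alpha)=\sum_j\phi_{C_j}(\dv f_j)=\psi\Bigl(\sum_j\dv f_j\Bigr)=0 .\qedhere$$
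\end{proof}

\subsection{The group $H_1^W(Y)$}

\begin{prop}\label{fg}
For every proper $\kappa$-scheme $Y$, the group $H_1^W(Y)$ is finitely generated.
\end{prop}

\begin{proof}
Since $H_0^W(Y)$ is torsion free, \eqref{dualfinite} gives
\begin{equation}\label{modm}
H_1^W(Y)/m\simeq H_1^W(Y,\Z/m)\simeq\Hom(H^1_{et}(Y,\Z/m),\Z/m),
\end{equation}
and these groups are finite.

Suppose first that $Y$ is smooth and projective. The kernel of the degree map $CH_0(\bar Y)\to\Z^{\pi_0(\bar Y)}$ is torsion, because it is generated by points of Jacobians over $\bar\kappa$. By \eqref{hs} and Theorem \ref{torsion}, the kernel of $H_1^W(Y)\to\Z^{\pi_0(\bar Y)}$ is torsion. The $m$-torsion of $H_1^W(Y)$ is a quotient of $H_2^W(Y,\Z/m)$, which is dual to $H^2_{et}(Y,\Z/m)$. The order of the latter group is bounded independently of $m$, since the Weil-\'etale cohomology groups $H^2_W(Y,\Z)$ and $H^3_W(Y,\Z)$ are finite \cite[Thm.\ 3.2]{Licht}. So the torsion subgroup of $H_1^W(Y)$ is finite, and the claim follows.

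In general we may assume that $Y$ is reduced, and we use induction on $\dim Y$. Let $f:Y'\to Y$ be the disjoint union of smooth projective alterations of the components of $Y$ \cite[Thm.\ 4.1]{dJ}. Let $U\subset Y$ be a dense open subset over which $f$ is finite and flat, and put $U'=f^{-1}U$. The exact sequence
$$H_1^W(Y')\to H_1^W(U')\to H_0^W(Y'\setminus U')$$
shows that $H_1^W(U')$ is finitely generated. Using $f_*f^*$, we see that $nH_1^W(U)$ is finitely generated for some $n\geq1$. By induction and the exact sequence
$$H_1^W(Y\setminus U)\to H_1^W(Y)\to H_1^W(U),$$
so is $nH_1^W(Y)$. Finally, $H_1^W(Y)/n$ is finite by \eqref{modm}.
\end{proof}

Let $Y$ be proper and connected. By \cite[Prop.\ 2.4, Thm.\ 2.5]{GS}, the group $\Pi_1^{ab}(Y)_W$ is finitely generated, and $\Hom(\Pi_1^{ab}(Y)_W,A)=H^1_W(Y,A)$ for every abelian group $A$. In particular, its profinite completion is $\pi_1^{ab}(Y)$.

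\begin{thm}\label{finitefield}
For every connected proper $\kappa$-scheme $Y$, the map $H_1^W(Y)\to\pi_1^{ab}(Y)$ given by duality is an isomorphism onto the subgroup $\Pi_1^{ab}(Y)_W$.
\end{thm}

\begin{proof}
As in \cite{GS}, we construct the map from a pairing. For a finitely generated abelian group $A$, cup product and the degree map give
$$H^1_W(Y,A)\times H_1^W(Y)\to H_0^W(Y,A)\to A,$$
naturally in $A$. Pairing with the universal class for $A=\Pi_1^{ab}(Y)_W$ yields a homomorphism $H_1^W(Y)\to\Pi_1^{ab}(Y)_W$. For $A=\Z/m$ the pairing is induced by \eqref{dualfinite}. So our homomorphism lifts the map in the statement, and by \eqref{modm} it is bijective modulo every $m$. Its source and target are finitely generated, hence it is bijective.
\end{proof}

\section{Homology of the model}\label{model}

The aim of this section is the following finiteness theorem.

\begin{thm}\label{finite}
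Let $X$ be a proper variety over $K$, and $\X$ a model of $X$.

1) If $\X$ is regular, then $J(\X)^0$ is finite.

2) In general, there is a saturated model $\X_1\to\X$ such that $J(\X_1)^0\to J(\X)^0$ has finite image.
\end{thm}

We call a scheme \emph{semi-stable} if it is projective and strictly semi-stable over $\O_{K'}$, with geometrically irreducible generic fiber, for some finite extension $K'/K$. For such a scheme $\X'$, the kernel of $J(\X')\to\O_{K'}^\times$ is finite by \cite[Prop.\ 3.12]{GM}; that result does not use hypothesis (b). Every integral, proper, flat $\O_K$-scheme has a semi-stable alteration \cite[Thm.\ 6.5]{dJ}.

It will suffice to work with $J(\X)_\Q=J(\X)\otimes\Q$. Indeed, the $m$-torsion of $J(\X)$ is a quotient of the finite group $H^{-2}_{et}(\X,\Z^c/m)$. A closed torsion subgroup of $J(\X)$ is therefore countable and compact, hence finite.

\subsection{Classes supported on points}
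For $\X$ proper and flat, let $P(\X)\subset J(\X)_\Q$ be the subspace spanned by the groups $x_*\O_M^\times$. Here $M$ runs through the finite extensions of $K$, and $x$ through the $\O_K$-morphisms $\Spec\O_M\to\X$. Push-forward preserves these subspaces.

\begin{lem}\label{points}
1) If $\X'$ is semi-stable, then $P(\X')=J(\X')_\Q$.

2) If $\X$ is a model of a proper variety $X$, then $\Nm$ is injective on $P(\X)$.
\end{lem}

\begin{proof}
The logarithm identifies $\O_M^\times\otimes\Q$ with $M$, and norms with traces. In 1), the map $J(\X')_\Q\to K'$ is injective, and it is surjective on $P(\X')$. This proves the claim.

2) A point $x\in X(\bar K)$ extends to $\Spec\O_M\to\X$ for every large enough finite extension $M\subset\bar K$ of $K$. Define
$$\epsilon_x:\bar K\to J(\X)_\Q,\qquad\epsilon_x(u)=[M:K]^{-1}x_*(u)\quad\text{for }u\in M .$$
This does not depend on $M$. The images of the maps $\epsilon_x$ span $P(\X)$, and $\epsilon_{\sigma x}(\sigma u)=\epsilon_x(u)$ for $\sigma\in G_K$.

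The same construction applies to a semi-stable scheme $\X'$ over $\O_{K'}$. Two points in the same connected component of $\X'\otimes_{\O_K}\bar K$ induce the same embedding $K'\to\bar K$. Their maps $\epsilon$ thus agree after composition with the injection $J(\X')_\Q\to K'$, and so are equal.

Now choose a semi-stable alteration of each irreducible component of $\X$. The images of the connected components of their geometric generic fibers are finitely many closed subsets covering the connected scheme $X_{\bar K}$. On the points of each of them, $\epsilon_x$ is independent of $x$. Hence $\epsilon_x=\epsilon$ is independent of $x\in X(\bar K)$. Then $\epsilon(\sigma u)=\epsilon(u)$ for all $\sigma$, so that $P(\X)=\epsilon(\bar K)=\epsilon(K)$. Finally, $\Nm\circ\,\epsilon$ is the identity on $K$.
\end{proof}

\subsection{Regular models}

\begin{proof}[Proof of Theorem \ref{finite} 1)]
Let $f:\X'\to\X$ be a semi-stable alteration, of degree $n$. We claim that $n!$ kills the kernel of
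$$f^*:H^2_{\X_s}(\X,\Q/\Z)\to H^2_{\X'_s}(\X',\Q/\Z).$$
By \eqref{sat}, an element $c$ of the kernel is a section of $i^*R^1j_*\Q/\Z$. Its stalk at a geometric point $x$ of $\X_s$ is a character of the fundamental group of $\Spec\O^{sh}_{\X,x}[1/p]$.

At a generic point $\eta$ of $\X_s$, this is a character of the Galois group of the fraction field of $\O^{sh}_{\X,\eta}$. It vanishes on the subgroup defined by a point of $\X'$ above $\eta$, and this subgroup has index at most $n$. So $n!\,c$ vanishes at all generic points of $\X_s$. For arbitrary $x$, the cyclic cover defined by $n!\,c_x$ is thus unramified in codimension one over the regular scheme $\Spec\O^{sh}_{\X,x}$. By Zariski--Nagata purity it is trivial. This proves the claim.

Dually, $n!$ kills the cokernel of $J(\X')\to J(\X)$. By Lemma \ref{points} 1) we get $J(\X)_\Q=P(\X)$. By Lemma \ref{points} 2) the closed subgroup $J(\X)^0$ is torsion, hence finite.
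\end{proof}

\subsection{Arbitrary models}
Call a morphism $\Y\to\X$ of proper flat $\O_K$-schemes \emph{small} if it maps $J(\Y)_\Q$ into $P(\X)$. A composition is small as soon as one of its factors is.

\begin{prop}\label{small}
Let $X$ be a reduced proper $K$-scheme and $\X$ a model of $X$. Then there is a model $\X_1$ of $X$ with a small morphism of models $\X_1\to\X$.
\end{prop}

\begin{proof}
We use induction on $\dim X$, the case of empty $X$ being trivial. We first construct a small birational map, and then modify it so that it is an isomorphism on generic fibers.

Let $\Y$ be an irreducible component of $\X$, and $\Y'\to\Y$ a semi-stable alteration. By flattening \cite[Thm.\ 5.2.2]{RG}, there is a birational blow-up $\widetilde\Y\to\Y$ such that the strict transform $g:\widetilde\Y'\to\widetilde\Y$ is finite and flat. The map $\widetilde\Y'\to\X$ factors through $\Y'$, so it is small by Lemma \ref{points} 1). Since $g_*g^*=\deg g$, the map $\widetilde\Y\to\X$ is small as well.

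Let $\widetilde\X$ be the disjoint union of the $\widetilde\Y$, with generic fiber $\widetilde X$. Then $\widetilde\X\to\X$ is small, and $\widetilde X\to X$ is an isomorphism over a dense open subset $U$, which we also view in $\widetilde X$. Put $Z=X\setminus U$ and $E=\widetilde X\setminus U$, with their reduced structures.

Let $\ZZ$ be the closure of $Z$ in $\X$. By induction, there is a small morphism of models $\ZZ_1\to\ZZ$. It is dominated by a blow-up $\ZZ_2\to\ZZ$ with center in the special fiber \cite[Cor.\ 5.7.12]{RG}. Let $\X_2$ be the blow-up of $\X$ in the same center. Then $\ZZ_2$ is the closure of $Z$ in $\X_2$, and $\ZZ_2\to\X$ is small.

Replacing $\widetilde\X$ by a model of $\widetilde X$ dominating it, we may assume that it maps to $\X_2$. We may also assume that the closure $\E$ of $E$ in $\widetilde\X$ is saturated. Indeed, the integral closure $\E'$ of $\E$ in $E$ is the blow-up of $\E$ in the ideal $p^n\O_{\E'}\subset\O_\E$, for $n$ large, and we can blow up $\widetilde\X$ in the corresponding subscheme. The map $\widetilde\X\to\X$ remains small.

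The open subscheme $\U=\widetilde\X\setminus\E$ has generic fiber $U$. Glue $\U$ and $X$ along $U$. The resulting $\X_2$-scheme is separated, because the image of $U$ in $\U\times_{\O_K}X$ is the trace of the graph of $\U\to\X_2$, and so is closed. By Nagata's theorem, it is a dense open subscheme of a reduced proper $\X_2$-scheme $\X_1$. The proper scheme $X$ is open and dense in the generic fiber of $\X_1$, hence equal to it. Thus $\X_1$ is a model of $X$ containing $\U$ as an open subscheme.

Put $\V=\X_2\setminus\ZZ_2$, and let $\widetilde\V$ and $\V_1$ be its preimages in $\widetilde\X$ and $\X_1$. Since $\E$ maps to $\ZZ_2$, we have $\widetilde\V\subset\U$, so $\widetilde\V$ is an open subscheme of $\V_1$. It is proper over $\V$, and it contains the dense subset $U$ of $\V_1$. Therefore $\widetilde\V=\V_1$.

Now let $a\in J(\X_1)$. By \eqref{sat} we have $\widehat H_0(\E)=0$. The localization sequence
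$$J(\widetilde\X)\to\widehat H_1(\U)\to\widehat H_0(\E)$$
shows that $a|_\U$ extends to a class $\tilde a\in J(\widetilde\X)$. As $\widetilde\V=\V_1\subset\U$, the images of $a$ and $\tilde a$ in $J(\X_2)$ have the same restriction to $\V$. Their difference thus comes from $J(\ZZ_2)$. Since $\widetilde\X\to\X$ and $\ZZ_2\to\X$ are small, the image of $a$ in $J(\X)_\Q$ lies in $P(\X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite} 2)]
Take $\X_1$ as in Proposition \ref{small}, and replace it by its integral closure in $X$. The image of $J(\X_1)^0$ in $J(\X)_\Q$ lies in $P(\X)\cap\ker\Nm$, which vanishes by Lemma \ref{points} 2). So its image in $J(\X)$ is a closed torsion subgroup, hence finite.
\end{proof}

\section{Class field theory}\label{cft}

From now on $X$ is a proper variety over $K$, and all models are saturated. Their special fibers are connected by Zariski's connectedness theorem.

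\subsection{The abelian Weil-\'etale fundamental group}
For a model $\X$, let $I(\X)$ and $T(\X)$ be the kernel and the image of $J(\X)\to\pi_1^{ab}(X)$. Since $\O_K^\times\to G_K^{ab}$ is injective, we have $I(\X)\subset J(\X)^0$. Following \cite{GM}, put
$$\pi_1^{ab}(X/\X)_W=\pi_1^{ab}(X)\times_{\pi_1^{ab}(\X_s)}\Pi_1^{ab}(\X_s)_W .$$
This is a locally compact group which injects into $\pi_1^{ab}(X)$. By \eqref{diagram}, it sits in a strict exact sequence
\begin{equation}\label{ext}
0\to T(\X)\to\pi_1^{ab}(X/\X)_W\to\Pi_1^{ab}(\X_s)_W\to0 .
\end{equation}

\begin{prop}\label{stable}
There is a model $\X_0$ such that $\pi_1^{ab}(X/\X)_W\to\pi_1^{ab}(X/\X_0)_W$ is an isomorphism for all models $\X\to\X_0$. Every regular model has this property. For any such $\X_0$, the kernel of $T(\X_0)\to G_K^{ab}$ is finite.
\end{prop}

\begin{proof}
If $\X\to\X_0$ is a map of models, then $T(\X)\subset T(\X_0)$. In case of equality, the map $\pi_1^{ab}(\X_s)\to\pi_1^{ab}(\X_{0,s})$ is bijective. Then so is the map of finitely generated groups $\Pi_1^{ab}(\X_s)_W\to\Pi_1^{ab}(\X_{0,s})_W$, of which it is the completion. So it suffices to show that the groups $T(\X)$ stabilize.

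The kernel of $T(\X)\to G_K^{ab}$ is the image of $J(\X)^0$. By Theorem \ref{finite} 2), it is finite for some model $\X_1$, and hence for all models dominating $\X_1$. Fix a closed point of $X$ with residue field $M$, and let $T_0$ be the image of $\O_M^\times$ in $\pi_1^{ab}(X)$. It is contained in $T(\X)$ for every $\X$, by properness. It has finite index in $T(\X_1)$, because the norms from $\O_M^\times$ have finite index in $\O_K^\times$. So the groups $T(\X)$ stabilize, and the last assertion follows as well.

Finally, let $\X_0$ be regular. A map of models $\X\to\X_0$ is an isomorphism outside a subset of codimension at least $2$ of $\X_0$. By purity, an \'etale cover of $X$ that extends to $\X$ also extends to $\X_0$. Hence $T(\X)=T(\X_0)$.
\end{proof}

\begin{defn}
We call a model as in Proposition \ref{stable} \emph{sufficiently large}, and we write $\pi_1^{ab}(X)_W$ for the common value of $\pi_1^{ab}(X/\X)_W$ on such models.
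\end{defn}

\subsection{The reciprocity isomorphism}

\begin{prop}\label{sequence}
For every model $\X$, the map $H_2^W(\X_s)\to J(\X)$ has dense image in $I(\X)$. Let $Q(\X)$ be the cokernel of $H_2^W(\X_s)\to I(\X)$ in $\LH$. Then there is a natural exact sequence in $\LH$
$$0\to Q(\X)\to H_1^{ar}(X/\X)\to\pi_1^{ab}(X/\X)_W\to0 .$$
\end{prop}

\begin{proof}
Consider the coefficient sequences
$$0\to H_2^W(\X_s)/m\to H_2^W(\X_s,\Z/m)\to{}_mH_1^W(\X_s)\to0 .$$
The Tate module of $H_1^W(\X_s)$ vanishes by Proposition \ref{fg}. Hence $\widehat H_2^W(\X_s)=\varprojlim H_2^W(\X_s)/m$, and $H_2^W(\X_s)$ has dense image in this group. By \eqref{diagram}, $\widehat H_2^W(\X_s)$ maps continuously onto $I(\X)$. This proves the first assertion.

By Theorem \ref{finitefield}, the right vertical map in \eqref{diagram} identifies $H_1^W(\X_s)$ with $\Pi_1^{ab}(\X_s)_W$. So the right square defines a map $H_1^{ar}(X/\X)\to\pi_1^{ab}(X/\X)_W$. It gives a morphism from the exact sequence
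$$0\to\cok\bigl(H_2^W(\X_s)\to J(\X)\bigr)\to H_1^{ar}(X/\X)\to H_1^W(\X_s)\to0$$
to \eqref{ext}. This morphism is an isomorphism on the right. On the left it is an epimorphism onto $T(\X)=J(\X)/I(\X)$ with kernel $Q(\X)$. The snake lemma concludes the proof.
\end{proof}

\begin{thm}\label{regular}
Let $\X$ be a regular model of $X$ of dimension $d$. Then $H^{2d-1}_{ar}(\X_K,\Z(d))$ is a locally compact group, and there is a unique isomorphism
$$\rec:H^{2d-1}_{ar}(\X_K,\Z(d))\xrightarrow{\ \sim\ }\pi_1^{ab}(\X_K)_W$$
compatible with $H^{2d-1}_{et}(\X_K,\widehat\Z(d))\simeq\pi_1^{ab}(\X_K)$. It is functorial in $\X$.
\end{thm}

\begin{proof}
By Theorem \ref{finite} 1), the group $I(\X)\subset J(\X)^0$ is finite. The map $H_2^W(\X_s)\to I(\X)$ has dense image, so it is a surjection of discrete groups, and $Q(\X)=0$. Proposition \ref{sequence} gives the isomorphism and its functoriality. It is unique because $\pi_1^{ab}(\X_K)_W\to\pi_1^{ab}(\X_K)$ is injective.
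\end{proof}

\begin{thm}\label{general}
Let $X$ be any proper variety over $K$. The pro-object $\{H_1^{ar}(X/\X)\}_\X$ of $\LH$ is isomorphic to the constant pro-object $\pi_1^{ab}(X)_W$. Hence $H_1^{ar}(X)=\varprojlim_\X H_1^{ar}(X/\X)$ exists and is a locally compact group, and there is a unique isomorphism
$$\rec:H_1^{ar}(X)\xrightarrow{\ \sim\ }\pi_1^{ab}(X)_W$$
compatible with the maps to $\pi_1^{ab}(X)$. It is functorial in $X$. If $\X$ is a regular model of dimension $d$, then $H_1^{ar}(X)\simeq H^{2d-1}_{ar}(\X_K,\Z(d))$.
\end{thm}

\begin{proof}
Given $\X$, choose $\X_1\to\X$ as in Theorem \ref{finite} 2). The image $\Phi$ of $I(\X_1)\to I(\X)$ is finite. By density, $H_2^W(\X_{1,s})\to\Phi$ is a surjection of discrete groups, hence an epimorphism in $\LH$. Its composition with $\Phi\to Q(\X)$ vanishes, since it factors through $H_2^W(\X_s)$. So $\Phi\to Q(\X)$ is zero, and therefore $Q(\X_1)\to Q(\X)$ is zero.

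Thus the pro-object $\{Q(\X)\}$ vanishes, and Propositions \ref{sequence} and \ref{stable} give the isomorphism. Uniqueness follows as before. Let $X\to X'$ be a morphism of proper varieties and $\X'$ a model of $X'$. Taking the closure of the graph, we find a model of $X$ that maps to $\X'$, so the naturality in Proposition \ref{sequence} gives functoriality. The last assertion follows from Theorem \ref{regular} and Proposition \ref{stable}.
\end{proof}

For $X=\Spec K$, the isomorphism is $K^\times\simeq W_K^{ab}$. Let $H_1^{ar}(X)^0$ and $\pi_1^{ab}(X)_W^{geo}$ be the kernels of the maps to $K^\times$ and to $W_K^{ab}$.

\begin{cor}\label{geo}
The map $\rec$ restricts to an isomorphism $H_1^{ar}(X)^0\simeq\pi_1^{ab}(X)^{geo}_W$ of discrete, finitely generated abelian groups. Their rank is $r=\rank H_1^W(\X_s)-1$ for every sufficiently large model $\X$, and in particular for every regular model.
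\end{cor}

\begin{proof}
The isomorphism follows from functoriality. Map \eqref{ext} to the sequence $0\to\O_K^\times\to W_K^{ab}\to\Z\to0$. The map $T(\X)\to\O_K^\times$ has finite kernel and cokernel, by Proposition \ref{stable} and its proof. The map $\Pi_1^{ab}(\X_s)_W\to\Z$ is nonzero. By the snake lemma, the continuous map
$$\pi_1^{ab}(X)_W^{geo}\to\ker\bigl(\Pi_1^{ab}(\X_s)_W\to\Z\bigr)$$
has finite kernel and cokernel. Its target is discrete and finitely generated, of rank $r$ by Theorem \ref{finitefield}.
\end{proof}

\section{Comparison to the classical reciprocity map}\label{classical}

Let $SK_1(X)^0$ be the kernel of the norm $SK_1(X)\to K^\times$. The following statement extends to all proper varieties the description of the image of $\rho$ that is known for curves \cite{Saito}.

\begin{prop}
For every proper variety $X$, the map $\rho$ takes values in $\pi_1^{ab}(X)_W$. The group $\rho(SK_1(X)^0)$ is finite, and the cokernel of $SK_1(X)\to\pi_1^{ab}(X)_W$ is finitely generated of rank $r$.
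\end{prop}

\begin{proof}
Let $\X$ be sufficiently large. For $z\in SK_1(X)$, the image of $\rho(z)$ in $\pi_1^{ab}(\X_s)$ is the Frobenius element of the boundary $\partial z\in CH_0(\X_s)$. Frobenius elements lie in $\Pi_1^{ab}(\X_s)_W$, which gives the first assertion.

If $z\in SK_1(X)^0$, then $\partial z$ has degree zero, and such classes form a finite group \cite[Prop.\ 5.5]{GM}. Since $\pi_1^{ab}(X)_W^{geo}\to\Pi_1^{ab}(\X_s)_W$ has finite kernel, $\rho(SK_1(X)^0)$ is finite. Finally, the norm $SK_1(X)\to K^\times$ has finite cokernel. So $\pi_1^{ab}(X)_W^{geo}/\rho(SK_1(X)^0)$ has finite index in the cokernel in question, and Corollary \ref{geo} applies.
\end{proof}

\end{document}
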